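# Multi-solitons of the generalized Zakharov–Kuznetsov equation in the whole energy-subcritical range

Claude

*Autonomous unpublished manuscript*

**Abstract.** In every dimension $d\ge2$ and for every energy-subcritical power, we construct multi-solitons from arbitrary bound states with arbitrary distinct speeds, and we classify those that converge exponentially. For ground states the classification is unconditional. The multi-soliton is unique in the mass-subcritical and mass-critical cases, and the $K$-solitons form a $K$-parameter family in the mass-supercritical case. For integer powers we also find the optimal exponential rate of convergence.

## 1. Introduction

We study
$$\partial_tu+\partial_1(\Delta u+f(u))=0,\qquad x=(x_1,x')\in\mathbb R\times\mathbb R^{d-1},\quad d\ge2,\tag{1}$$
where $f(u)=|u|^{p-1}u$, or $f(u)=u^p$ with $p$ an integer. Throughout, $1<p<\frac{d+2}{d-2}$ (with $p<\infty$ if $d=2$).

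A *solution* is a real function $u\in L^\infty_{loc}(I;H^1)$ satisfying (1) in distributions. No conservation law or auxiliary norm is assumed. Since $\partial_tu\in L^\infty_{loc}H^{-2}$, we take $u$ weakly continuous in $H^1$ and continuous in $L^2\cap L^{p+1}$. Solutions that agree for large $t$ are identified.

A *bound state* of speed $c>0$ is a nonzero $H^1$ solution of $-\Delta q+cq=f(q)$. It gives the soliton $q(x-ct\mathbf e)$, where $\mathbf e=(1,0,\dots,0)$. By elliptic regularity and comparison, $q$ and $\nabla q$ are $O(e^{-\nu|x|})$ for every $\nu<\sqrt c$. If $f(u)=u^p$, so are all derivatives of $q$. The *ground state* $Q_c=c^{1/(p-1)}Q(\sqrt c\,\cdot)$ is the positive radial bound state.

### Previous results

To my knowledge, the best result for (1) is due to Valet [V]. For $(d,p)=(2,2),(2,3),(3,2)$ and ground states with speeds $0<c_1<\dots<c_K$, he proves that exactly one solution in $C([T,\infty),H^1)$ converges to the sum of the solitons. It converges in every $H^s$ like $e^{-\delta t}$, with $\delta\le\sigma_0^{3/2}/8$ and $\sigma_0=\min(c_1,c_2-c_1,\dots,c_K-c_{K-1})$. (As I recall, the journal version also covers $(4,2)$.) He leaves the supercritical case $(3,3)$ open and predicts a $K$-parameter family there. Later work [PV] uses his solution to study collisions.

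For generalized KdV ($d=1$) and ground states, existence and uniqueness are due to Martel [M], supercritical existence to Côte, Martel and Merle [CMM], and supercritical classification to Combet [C]. Friederich [F] allowed unknown trajectories.

Excited multi-solitons are known for NLS at high relative speeds [CL] and for Klein–Gordon [CM]. See [MM] for recent classification results on other equations.

### New results

Fix speeds $0<c_1<\dots<c_K$ and bound states $q_k$ of speed $c_k$. Translations are included in the $q_k$. Put
$$R_k(t,x)=q_k(x-c_kt\mathbf e),\qquad R=\sum_kR_k .$$
Let $\mathcal M$ be the set of solutions with $\|u(t)-R(t)\|_{H^1}=O(e^{-\epsilon t})$ as $t\to+\infty$, for some $\epsilon>0$ that may depend on $u$.

Let $L_k=-\Delta+c_k-f'(q_k)$ and $A_k=\partial_1L_k$. Let $E_k$ be the sum of all finite-dimensional $A_k$-invariant subspaces of $H^2(\mathbb R^d;\mathbb R)$ on which $A_k$ has spectrum in $\{\operatorname{Re}\lambda<0\}$. For $Y\in E:=\bigoplus_kE_k$ put
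$$Z_Y(t,x)=\sum_k(e^{tA_k}Y_k)(x-c_kt\mathbf e).$$
For a function space $B$, let $B_a$ have the norm $\|e^{-ax_1}g\|_B$. We write $\|g\|_a$ for the norm of $L^2_a$.

**Theorem A (arbitrary bound states).** *The space $E$ is finite-dimensional. For every small $a>0$ there is a bijection $Y\mapsto U_Y$ from $E$ onto $\mathcal M$ such that, for $Y\ne Y'$,*
$$\|U_Y(t)-U_{Y'}(t)-Z_{Y-Y'}(t)\|_a=o\big(\|Z_{Y-Y'}(t)\|_a\big)\qquad(t\to+\infty).\tag{2}$$
*In particular, $\mathcal M$ is never empty.*

No nondegeneracy, spectral or high-speed hypothesis is made.

**Theorem B (ground states).** *Let $s_k=\pm1$, with $s_k=1$ if $f$ is not odd.*

1. *Let $u$ be a solution with $\|u(t)-\sum_ks_kQ_{c_k}(\cdot-\zeta_k(t))\|_{H^1}\to0$, where the $\zeta_k$ are continuous and $|\zeta_j-\zeta_k|\to\infty$ for $j\neq k$. Then $\zeta_k(t)-c_kt\mathbf e$ has a limit $y_k$, and $u\in\mathcal M$ for $q_k=s_kQ_{c_k}(\cdot-y_k)$.*

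*Now fix any $y_k\in\mathbb R^d$ and take these $q_k$.*

2. *If $p\le1+4/d$, exactly one solution satisfies $\|u(t)-R(t)\|_{H^1}\to0$.*
3. *If $p>1+4/d$, such solutions are in bijection with $\mathbb R^K$. Each $E_k$ is spanned by one eigenfunction, with eigenvalue $-\lambda c_k^{3/2}$ for some $\lambda=\lambda(d,p)>0$, and the solutions are distinguished by (2).*

**Theorem C (smoothness and optimal rate).** *Let $f(u)=u^p$.*

1. *Every $u\in\mathcal M$ is smooth for large $t$, and $\|u-R\|_{H^s}=O(e^{-\delta t})$ for all $s$, with $\delta>0$ independent of $s$.*
2. *Let $K\ge2$ and $\theta_*=\min_k\sqrt{c_k}\,(c_{k+1}-c_k)$. Every $\delta<\theta_*$ is attained by some $u\in\mathcal M$.*
3. *For ground states and $K\ge2$, no $u\in\mathcal M$ satisfies $\|u-R\|_{L^2}=o(t^{-(d-1)/2}e^{-\theta_*t})$.*

These theorems contain Valet's theorem and prove his prediction. They also improve it in his own cases. Uniqueness now holds among distributional solutions, the trajectories need not be prescribed, and the exact exponent is $\theta_*\ge\sigma_0^{3/2}$.

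There are two limitations. For excited states, only exponentially convergent solutions are classified. For non-polynomial $f$, I do not claim strong continuity in $H^1$.

### Method and credit

Backward in time, the linear flow is smoothing in $L^2_a$. This idea is due to Kato [K] and Pego–Weinstein [PW] for KdV. We show that the backward map near $R$, over a long time step, is a finite-rank expansion plus a relatively small Lipschitz term. This needs no spectral information on the imaginary axis.

Rough nonlinearities are handled by transverse Schrödinger estimates, an idea taken from Herr–Kinoshita [HK]. The monotonicity arguments follow [MMT, M, V], and the successive labelling of solutions follows [C]. The eigenvalue is found by a version of Lin's moving-kernel argument [L].

**Notation.** Put
$$F(u)=\int_0^uf,\qquad e(u)=\tfrac12|\nabla u|^2-F(u),\qquad\mathcal H(u)=\int \big(e(u)+\tfrac12u^2\big),$$
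$$\alpha=\min(1,p-1),\qquad\nu=\tfrac12\sqrt{c_1},\qquad b=\alpha\nu,\qquad\Psi(s)=(1+e^{bs})^{-1}.$$
Then $-\Psi'\simeq e^{-b|s|}$, $|\Psi''|\le b|\Psi'|$ and $|\Psi'''|\le b^2|\Psi'|$. A prime on a weight means $\partial_1$. The letter $\gamma$ denotes positive constants that may decrease from line to line.

## 2. The backward Cauchy problem

### 2.1 Linear estimates

Write $L^qL^s=L^q_{x'}L^s_{x_1}$. Put $m=\frac{p+1}{p-1}$ if $d=2$, and $m=\frac{2(d-1)}{(d-2)(p-1)}$ if $d\ge3$. Define
$$\frac1r=\frac12-\frac1{2m},\qquad\sigma=(d-1)\Big(\frac12-\frac1r\Big),\qquad\beta=\frac{1+\sigma}2 .$$
The assumption on $p$ gives $m>1$ and $\sigma<1$, so $\beta<1$. We have
$$\|u\|_{L^rL^2}\lesssim\|u\|_{H^1},\qquad\big\||u|^{p-1}\big\|_{L^mL^\infty}\lesssim\|u\|_{H^1}^{p-1}.\tag{3}$$
The first bound follows from Minkowski's inequality and Sobolev's inequality in $x'$. For the second, put $\kappa=m(p-1)$. Then $\int\sup_{x_1}|u|^\kappa dx'\le\kappa\|u\|_{L^{2\kappa-2}}^{\kappa-1}\|\partial_1u\|_{L^2}$, and $H^1\subset L^{2\kappa-2}$.

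Let
$$X=L^2\cap L^rL^2,\qquad X'=L^2+L^{r'}L^2,\qquad\mathcal W=L^\infty+L^mL^\infty .$$
By Hölder's inequality, $\mathcal W$ multiplies $X_a$ into $X'_a$. Let $S(s)=e^{s\partial_1\Delta}$ be the backward free flow.

**Lemma 1.** *Let $a>0$. On $L^2_a$ and $H^1_a$, $\|S(s)\|\le e^{a^3s}$ and $\|\partial_1S(s)\|\lesssim(1+s^{-1/2})e^{a^3s}$. For $0<s\le\ell$,*
$$\|S(s)\|_{L^2_a\to X_a}+\|\partial_1S(s)\|_{X'_a\to X_a}\le C_{a,\ell}\,s^{-\beta}.$$

*Proof.* Conjugate by the weight and take the Fourier transform in $x_1$. With $\omega=a+i\xi$, the operator $\partial_1$ becomes $\omega$ and $S(s)$ becomes $e^{s\omega^3}e^{s\omega\Delta_{x'}}$. Here $|e^{s\omega^3}|=e^{a^3s-3as\xi^2}$.

The operator $e^{s\omega\Delta_{x'}}$ is a heat operator times a unitary one. So it is a contraction on $L^2$, and its norms $L^2\to L^r$ and $L^{r'}\to L^2$ are $O(s^{-\sigma/2})$. Its kernel is bounded by $(s|\omega|)^{-(d-1)/2}$, so by interpolation its norm $L^{r'}\to L^r$ is $O((s|\omega|)^{-\sigma})$.

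For $0\le j\le1$ we have $|\omega|^je^{-3as\xi^2}\lesssim1+s^{-j/2}$. This gives all the bounds at fixed $\xi$. Plancherel's theorem and Minkowski's inequality (as $r'\le2\le r$) conclude. ∎

Consider, in Duhamel form on $[t_1-\ell,t_1]$, the equation
$$\partial_tz+\partial_1(\Delta z+Wz+h)=0.\tag{4}$$
Suppose $z\in L^2_tX_a$ and $\sup_t\|W\|_{\mathcal W}\le B$. Lemma 1 and Gronwall's lemma with the integrable kernel $s^{-\beta}$ give
$$\|z(t)\|_{X_a}\le C_{a,\ell,B}\Big(\min\big\{(t_1-t)^{-\beta}\|z(t_1)\|_a,\ \|z(t_1)\|_{H^1_a}\big\}+\sup\|h\|_a\Big).\tag{5}$$
If $W$ is bounded, (4) is well posed backward in $C_tL^2_a$ by Picard iteration.

### 2.2 The mass identity

**Lemma 2.** *Every solution satisfies*
$$\frac d{dt}\int u^2\psi=\int u^2(\partial_t\psi+\psi''')-\int\Big(|\nabla u|^2+2(\partial_1u)^2-2\big(uf(u)-F(u)\big)\Big)\psi'\tag{6}$$
*for every smooth $\psi(t,x_1)$ that is bounded with bounded derivatives. In particular, mass is conserved.*

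*Proof.* We first show that $\partial_1u\in L^2(I;L^rL^2)$ for compact $I$. Let $z$ and $g$ be difference quotients in $x_1$ of $u$ and $f(u)$. Then $\partial_tz+\partial_1\Delta z=-\partial_1g$. By (3), $\|g\|_{L^{r'}L^2}\lesssim\|z\|_{L^rL^2}<\infty$.

Take the Fourier transform in $x_1$ and fix $|\xi|\ge1$. In the time variable $\xi t$, the function $e^{-it\xi^3}\hat z$ solves a free Schrödinger equation in $x'$ with a source of modulus $|\hat g|$.

Cut the rescaled time interval into pieces of length comparable to $\eta\le|I|$. On each piece apply the Strichartz estimate for the non-endpoint pair $(2/\sigma,r)$ [Caz, §2.3], starting from a time where $\|\hat z\|_{L^2_{x'}}^2$ is at most its mean. Hölder's inequality in time and summation of squares give
$$\|\hat z\|_{L^2_tL^r_{x'}}\lesssim\eta^{-\sigma/2}\|\hat z\|_{L^2_tL^2_{x'}}+\eta^{1-\sigma}\|\hat g\|_{L^2_tL^{r'}_{x'}}.$$
This inequality is unchanged by rescaling time.

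The part of $z$ with $|\xi|\le1$ has $H^1$ norm at most $\|u\|_{H^1}$. Integrating in $\xi$ and using Minkowski's inequality, we obtain
$$\|z\|_{L^2_tL^rL^2}\le C_\eta+C\eta^{1-\sigma}\|z\|_{L^2_tL^rL^2},$$
uniformly in the step of the difference quotient. Taking $\eta$ small proves the claim.

Now mollify (1) in space and multiply by $\psi$ times the mollified $u$. After integration by parts the linear terms involve only $u$ and $\nabla u$, so they converge. The nonlinear term converges to $2\int f(u)\partial_1(u\psi)$, because $f(u)\in L^\infty_tL^{r'}L^2$. Finally, $f(u)\partial_1u=\partial_1F(u)$. ∎

### 2.3 Existence, uniqueness and energy

Since $p+1$ is Sobolev-subcritical, for $\|u\|_{H^1}\le B$ we have
$$\int|u|^{p-1}g^2\le\|u\|_{L^{p+1}}^{p-1}\|g\|_{L^{p+1}}^2\le\eta\|\nabla g\|_{L^2}^2+C_{\eta,B}\|g\|_{L^2}^2.\tag{7}$$

**Lemma 3.** *Let $a>0$.*

(a) *A solution on $[t_0,t_1]$ with $u(t_1)\in L^2_a$ lies in $L^\infty_tL^2_a\cap L^2_tH^1_a$, and it is determined by $u(t_1)$.*

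(b) *If $\phi\in H^1\cap L^2_a$ and $\|\phi\|_{H^1}\le B$, there is a solution on $[t_1-s_B,t_1]$ with $u(t_1)=\phi$ and $\|u\|_{H^1}\le C_B$. The constants $s_B>0$ and $C_B$ depend only on $B$.*

(c) *For $u$ as in (a), $\mathcal H(u(t))$ is nondecreasing. If $c\ge b^2$ and $\psi=\Psi(x_1-ct)$, then $|\psi'|^{1/2}\nabla\partial_1u\in L^2_{t,x}$ and, in integrated form,*
$$\frac d{dt}\int e(u)\psi\ge\int\Big(|\nabla\partial_1u|^2-p|u|^{p-1}(\partial_1u)^2-c|u|^{p+1}\Big)|\psi'|.\tag{8}$$

*Proof of (a).* Use (6) with $\psi=(\epsilon+e^{2ax_1})^{-1}$, and (7) with $g=u|\psi'|^{1/2}$. This gives
$$\frac d{dt}\int u^2\psi\ge\frac12\int|\nabla u|^2|\psi'|-C\int u^2\psi ,$$
uniformly in $\epsilon$. Apply Gronwall's lemma backward and let $\epsilon\to0$. By (3), the difference of two such solutions lies in $L^2_tX_a$ and solves (4) with $h=0$ and $W$ bounded in $\mathcal W$. So (5) gives uniqueness.

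*Proof of (b) and (c).* Let $f_j=f$ on $[-j,j]$, extended affinely as a $C^1$ function. Let $e_j$ and $\mathcal H_j$ be the corresponding functionals. Take $\phi_j\in C_c^\infty$ with $\phi_j\to\phi$ in $H^1$.

*The truncated problem.* Since $f_j$ is Lipschitz, Picard iteration and Lemma 1 give a global backward solution $u^j$ with final value $\phi_j$. For every $a'>0$ the iterates converge in $C_tL^2_{a'}$ and stay bounded in $L^\infty_tH^1_{a'}$, locally in time.

The conjugated symbol of $\partial_1\Delta$ has real part at most $a'^3-a'|(\xi,\xi')|^2$, and the source lies in $L^2_tL^2_{a'}$. Hence $u^j\in C_tH^1_{a'}\cap L^2_tH^2_{a'}$.

By mollification, this regularity justifies (6) for $f_j$, and also, for $u=u^j$,
$$\frac d{dt}\int e_j\psi=\int e_j\partial_t\psi+\frac12\int(\partial_1u)^2\psi'''-\int\Big(\tfrac12(\Delta u+f_j(u))^2+|\nabla\partial_1u|^2-f_j'(u)(\partial_1u)^2\Big)\psi'.\tag{9}$$
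Here $\psi$ may be $e^{-2a'x_1}$ or $\Psi(x_1-ct)$.

*Uniform bounds.* Take $\psi=e^{-2a'x_1}$ with $a'\le1$. The two identities give
$$\frac d{dt}\int u^2\psi\ge-C_ja'\int u^2\psi,\qquad\frac d{dt}\int e_j\psi\ge-C_ja'\int|\nabla u|^2\psi .$$
Gronwall's lemma for $\int(e_j+C_j'u^2)\psi$, with $C_j'$ large, bounds $\int(|\nabla u|^2+u^2)\psi$ uniformly in $a'$. Letting $a'\to0$, we get $u^j\in L^\infty_{loc}H^1$ and
$$\|u^j(t)\|_{L^2}\le\|\phi_j\|_{L^2},\qquad\mathcal H_j(u^j(t))\le\mathcal H_j(\phi_j).$$
As long as $\|u^j-\phi_j\|_{L^{p+1}}\le1$, this bounds $u^j$ in $H^1$ and $\partial_tu^j$ in $H^{-2}$ by $C_B$. Interpolation then gives $\|u^j(t)-\phi_j\|_{L^{p+1}}\le C_B(t_1-t)^\gamma$. So the bounds persist for a time $s_B$.

*The limit.* A subsequence converges in $C_tL^2_{loc}$, and weakly in $H^1$ at each time, to a solution $u$. This proves (b).

By Lemma 2, $\|u(t)\|_{L^2}=\|\phi\|_{L^2}$. Therefore $u^j(t)\to u(t)$ strongly in $L^2$, hence in $L^{p+1}$. It follows that $\mathcal H(u(t))\le\mathcal H(\phi)$.

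Identity (9) implies (8) for $u^j$, with $e_j$ on the left. By (7), $g_j=|\psi'|^{1/2}\partial_1u^j$ is then bounded in $L^2_tH^1$. Interpolating with the convergence of $u^j$ in $L^2_{t,x}$ shows that $g_j$ converges in $L^2_{t,x}$, hence in $L^2_tL^{p+1}$.

So the nonlinear terms of (8) converge. Weak lower semicontinuity gives (8) between $t$ and $t_1$.

By (a), any solution as in (a) coincides with this construction on a short interval ending at any given time. Concatenation proves (c). ∎

## 3. Monotonicity

**Lemma 4.** *Let $u=\tilde R+\varepsilon$ be a solution for large $t$. Assume that $\|\varepsilon\|_{H^1}\to0$ and $|\tilde R|+|\nabla\tilde R|\lesssim\sum_ke^{-\nu|x-z_k(t)|}$, where $z_k(t)=c_kt\mathbf e+o(t)$. Then $\|u(t)\|_{b/2}$ is bounded for large $t$.*

*Moreover, let $c\ge c_1/2$ differ from all the $c_k$, and let $\psi=\Psi(x_1-ct)$. Then both $J=\int u^2\psi$ and $J=\int(e(u)+\frac{c_1}4u^2)\psi$ satisfy $J(t)\le J(t')+Ce^{-\gamma t}$ for $t'\ge t$ large.*

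*Proof.* By Hölder's and Sobolev's inequalities,
$$\int|u|^{p-1}g^2\le C\int|\tilde R|^{p-1}g^2+o(1)\|g\|_{H^1}^2.$$
Let $\psi=\Psi(x_1-ct+x_0)$. Use this bound in (6) with $g=u|\psi'|^{1/2}$. Since $c-b^2\ge c_1/4$, for large $t$ (independently of $x_0$) we get
$$\frac d{dt}\int u^2\psi\ge\gamma\int(|\nabla u|^2+u^2)|\psi'|-C\sum_ke^{-b|z_k\cdot\mathbf e-ct+x_0|}.$$

Take $c=c_1/2$ and $x_0\ge0$. The last sum is $O(e^{-bx_0-\gamma t})$, and $\int u^2\psi\to0$ as $t\to\infty$. Hence $\int u^2\psi\le Ce^{-bx_0}$. Multiplying by $e^{bx_0}$ and letting $x_0\to\infty$ gives $\int u^2e^{-b(x_1-c_1t/2)}\le C$. This is the first claim, and Lemma 3(c) now applies.

For $x_0=0$, the displayed differential inequality handles the first $J$. For the second, add $c_1/4$ times that inequality to (8). The nonlinear terms of (8) are absorbed in the same way, using also $g=|\psi'|^{1/2}\partial_1u$. ∎

## 4. The linearized flow

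Let $G_k(s)$ be the solution operator of $\partial_tz=A_kz$ from time $s$ back to time $0$. It is a strongly continuous semigroup on $L^2_a$.

**Lemma 5.** *Let $0<a\le b/2$. The space $E_k$ is finite-dimensional and lies in $H^2\cap H^2_a$. It lies in $H^\infty$ if all derivatives of $f'(q_k)$ are bounded.*

*There is a bounded projection $P_k$ of $L^2_a$ onto $E_k$ that commutes with $G_k$, such that $G_k(s)=e^{-sA_k}$ on $E_k$ and*
$$\|G_k(s)(1-P_k)\|\le C_\eta e^{\eta s}\quad\text{for every }\eta>0.$$
*The projections for two values of $a$ agree on the intersection of their domains.*

*Proof.* Drop the index $k$ and put $V=f'(q)$, so that $|V|\lesssim e^{-b|x|}$. The operator $G^0(s)=e^{-s\partial_1(c-\Delta)}$ is unitary on $L^2$ and has norm at most $e^{-a(c-a^2)s}$ on $L^2_a$.

On $L^2_a$, the operator $G^0(s)\partial_1V$ is compact and norm-continuous for $s>0$, with integrable norm. By Duhamel's formula, $G(s)-G^0(s)$ is compact, so $G$ is quasi-compact.

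Consequently [EN, §V.3], $L^2_a$ is the direct sum of a finite-dimensional invariant subspace and a closed invariant subspace on which $G$ decays exponentially. Let $P$ be the spectral projection onto the exponentially growing modes. It satisfies the stated bound.

Let $\mathcal F$ be either $\operatorname{Ran}P$ or one of the subspaces in the definition of $E_k$. For $Y\in\mathcal F$, the function $e^{sA}Y$ is an exponentially decaying solution of $\partial_sz=Az$. Duhamel's formula from $s=\infty$, followed by an integration by parts in $s$, gives
$$Y=\int_0^\infty G^0(s)\partial_1(Ve^{sA}Y)\,ds=(c-\Delta)^{-1}\Big[VY+\int_0^\infty G^0(s)Ve^{sA}AY\,ds\Big].\tag{10}$$
The bracket lies in $L^2\cap L^2_{b/2}$, so $\mathcal F\subset H^2\cap H^2_{b/2}$. This proves both inclusions in $\operatorname{Ran}P=E_k$. Iterating (10) gives the $H^\infty$ statement.

Finally, let $P$ and $P'$ correspond to $a$ and $a'$. For $\phi\in L^2_a\cap L^2_{a'}$,
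$$G(s)(P-P')\phi=G(s)(1-P')\phi-G(s)(1-P)\phi$$
grows subexponentially in $L^2_a+L^2_{a'}$. Since $(P-P')\phi\in E_k$, it must vanish. ∎

Fix $0<a\le b/4$ and put $\mu=ac_K$. The map $T_k(t)g=e^{ac_kt}g(\cdot-c_kt\mathbf e)$ is an isometry of $L^2_a$ and of $H^1_a$. Define
$$\iota(t)Y=\sum_kT_k(t)Y_k,\qquad\pi^0_k(t)=P_kT_k(t)^{-1},\qquad\mathbf A=\bigoplus_k(A_k-ac_k)\ \text{ on }E.$$
Then $Z_Y(t)=\iota(t)e^{t\mathbf A}Y$.

Let $V_k=f'(R_k)$. For $a'\in\{a/2,3a/2\}$, the decay of $V_j$ and Lemma 5 give
$$\|V_j(t)g\|_a+|\pi_j^0(t)g|\lesssim e^{(a'-a)c_jt}\|g\|_{a'}.\tag{11}$$
Also $\|T_k(t)Y_k\|_{a'}=e^{(a-a')c_kt}\|Y_k\|_{a'}$. For $j\ne k$, one of the two choices of $a'$ makes $(a'-a)(c_j-c_k)$ negative. Hence $\pi^0\iota=I+O(e^{-\gamma t})$, where $\pi^0=(\pi^0_k)_k$.

For large $t$ put $\pi=(\pi^0\iota)^{-1}\pi^0$. Then $\pi\iota=I$ and $\pi-\pi^0=O(e^{-\gamma t})$. Both $\pi$ and $\iota$ are uniformly bounded.

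**Lemma 6.** *Let $1\le s\le\ell$ and let $t$ be large. Let $u,\tilde u$ be solutions on $[t,t+s]$ with final values in $L^2_a$, both within $e^{-\mu t/4}$ of $R$ in $H^1$. Put $z=u-\tilde u$ and $\phi=z(t+s)$. Then*
$$\|z(t)-\iota(t)e^{-s\mathbf A}\pi(t+s)\phi\|_a\le\big(Ce^{3\mu s/2}+C_\ell e^{-\gamma t}\big)\|\phi\|_a,\tag{12}$$
$$|\pi(t)z(t)-e^{-s\mathbf A}\pi(t+s)\phi|\le C_\ell e^{-\gamma t}\|\phi\|_a,\tag{13}$$
*with $C$ independent of $\ell$.*

*Proof.* The function $z$ solves (4) with $h=0$ and $W=\int_0^1f'(\tilde u+\lambda z)\,d\lambda$. Put $\delta=e^{-\mu t/4}$ and $g=|u-R|+|\tilde u-R|$. Then
$$|W-f'(R)|\lesssim g^\alpha+g^{p-1}\lesssim\delta^\alpha\big(1+(g/\delta)^{p-1}\big).$$
Let $V=\sum_kV_k$. At each point all but at most one of the $R_k$ are exponentially small, so $\|f'(R)-V\|_{L^\infty}\lesssim e^{-\gamma t}$. By (3), $\|W-V\|_{\mathcal W}\lesssim e^{-\gamma t}$.

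Let $z_0$ and $z_k$ solve (4) with $h=0$, final value $\phi$, and potentials $0$ and $V_k$ respectively. Duhamel's formula and the decay of $V_k$ give, on $[t,t+s]$,
$$\|z_k-z_0\|_{a'}\le C_\ell e^{(a-a')c_kt}\|\phi\|_a .$$
By (11), for $j\ne k$,
$$\|V_j(z_k-z_0)\|_a+|\pi^0_j(z_k-z_0)|\le C_\ell e^{-\gamma t}\|\phi\|_a.$$

The remainder $\varrho=z-z_0-\sum_k(z_k-z_0)$ has final value zero and solves
$$\partial_t\varrho+\partial_1\Big(\Delta\varrho+V\varrho+(W-V)z+\sum_{j\ne k}V_j(z_k-z_0)\Big)=0 .$$
Estimate $z$ by (5). Lemma 1 and Gronwall's lemma then give $\|\varrho(t)\|_a\le C_\ell e^{-\gamma t}\|\phi\|_a$.

We have
$$z_k(t)=e^{ac_ks}\,T_k(t)G_k(s)T_k(t+s)^{-1}\phi .$$
Split $G_k=G_kP_k+G_k(1-P_k)$, use Lemma 5 with $\eta=\mu/2$, and note that $\|z_0(t)\|_a\le e^{\mu s}\|\phi\|_a$. This gives (12). Applying $\pi^0_j$ to $z=z_j+\sum_{k\ne j}(z_k-z_0)+\varrho$ gives (13). ∎

We also need a classical type of statement about difference equations.

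**Lemma 7.** *Let $M\in GL(E)$, and let $g_n:E\to E$ satisfy $\operatorname{Lip}g_n\lesssim\rho^n$ with $\rho<1$. Consider the solutions of*
$$\xi_{n+1}=M\xi_n+g_n(\xi_n),\tag{14}$$
*identified when they agree for large $n$. They can be labelled bijectively by $Y\in E$ so that, for $Y\ne Y'$,*
$$\xi^Y_n-\xi_n^{Y'}=M^n(Y-Y')+o(|M^n(Y-Y')|).$$
*If $|g_n(0)|\lesssim s^n$ and $s$ is not the modulus of an eigenvalue of $M$, then some solution is $O(s^n)$.*

*Proof.* Let $r_1>\dots>r_J$ be the moduli of the eigenvalues, and let $E=\bigoplus\mathcal F_j$ be the corresponding splitting. For $s\notin\{r_j\}$, let $\Pi_<$ and $\Pi_>$ be the spectral projections for moduli below and above $s$. The sequence
$$\delta_n=\sum_{n_0\le i<n}M^{n-1-i}\Pi_<h_i-\sum_{i\ge n}M^{n-1-i}\Pi_>h_i$$
solves $\delta_{n+1}=M\delta_n+h_n$. This solution operator is bounded for the norm $\sup_{n\ge n_0}s^{-n}|\cdot|$, uniformly in $n_0$.

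For $n_0$ large, the contraction principle gives the last assertion. With $s<r_j$ close to $r_j$, it also gives:

(i) For any solution $\xi$ and any $Y\in\mathcal F_j$, there is a solution $\xi_n+M^nY+O(s^n)$.

Conversely, let $\delta$ be the difference of two distinct solutions. Then $|\delta_{n+1}|\simeq|\delta_n|$ for large $n$, so $r_*=\limsup|\delta_n|^{1/n}$ lies in $(0,\infty)$. Take $s\in(\rho r_*,r_*)\setminus\{r_j\}$. The solution operator shows that $\delta_n=M^nY+O(s^n)$ for some $Y\in E$. Therefore:

(ii) $\delta_n=M^nY+O(s^n)$ for some $j$, some nonzero $Y\in\mathcal F_j$ and some $s<r_j$.

Fix one solution. Apply (i) successively to choose $\xi^{Y_1},\xi^{Y_1,Y_2},\dots,\xi^{Y_1,\dots,Y_J}=:\xi^Y$.

If $Y$ and $Y'$ first differ in component $j$, then $\xi^Y_n-\xi^{Y'}_n=M^n(Y-Y')+O(s^n)$ with $s<r_j$. This gives the asymptotics and injectivity.

Given any solution $\xi$, (ii) and induction on $j$ give $Y_1,\dots,Y_j$ with $\xi-\xi^{Y_1,\dots,Y_j}=O(s^n)$ for some $s<r_j$. For $j=J$, (ii) forces $\xi=\xi^Y$. ∎

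## 5. Proof of Theorem A

Write $v=u-R$. It solves (4) with $W=\int_0^1f'(R+\lambda v)\,d\lambda$ and $h=\mathcal E:=f(R)-\sum_kf(R_k)$. We have $|\mathcal E|\lesssim\sum_{j\ne k}|R_j|^\alpha|R_k|$.

Put $\mathcal H_\infty=\sum_k\mathcal H(q_k)$. Choose $\theta>0$ so small that the eigenvalues of every $A_k|_{E_k}$ have real part less than $-\theta$, and
$$\|\mathcal E(t)\|_a+|\mathcal H(R(t))-\mathcal H_\infty|\lesssim e^{-\theta t}\qquad(0\le a\le b/2).$$
Let $0<a\le a_0:=\min\big(\frac b4,\frac\theta{16c_K}\big)$ and $\mu=ac_K$.

We have $|F(R+v)-F(R)|\lesssim|R||v|+|v|^{p+1}$ and $\int(|R|+|\Delta R|)|v|\lesssim e^{\mu t}\|v\|_a$. Hence
$$\Big|\mathcal H(R+v)-\mathcal H_\infty-\tfrac12\|v\|_{H^1}^2\Big|\lesssim e^{-\theta t}+e^{\mu t}\|v\|_a+\|v\|_{L^{p+1}}^{p+1}.\tag{15}$$

Let $\tau\ge1$ be a large number, fixed in Step 2. Put $t_n=n\tau$, $\iota_n=\iota(t_n)$, $\pi_n=\pi(t_n)$ and $M=e^{\tau\mathbf A}$.

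Let $D_n$ be the set of $\phi\in H^1\cap L^2_a$ for which there is a solution on $[t_n,t_{n+1}]$ with $v(t_{n+1})=\phi$ and $\|v(t)\|_{H^1}\le e^{-\mu t/4}$ throughout. For $\phi\in D_n$ put $\Phi_n(\phi)=v(t_n)$. This is well defined by Lemma 3(a).

**Step 1: continuation.** *Given $B$, the following holds for $n$ large and all $N>n$. Suppose that*

- *$v_N\in\operatorname{Ran}\iota_N$;*
- *$v_{j+1}\in D_j$ and $v_j=\Phi_j(v_{j+1})$ for $n<j<N$;*
- *$\|v_j\|_a\le Be^{-2\mu t_j}$ for $n<j\le N$.*

*Then $v_{n+1}\in D_n$.*

Since $v_N\in\operatorname{Ran}\iota_N$, we have $\|v_N\|_{H^1_a}\lesssim e^{-2\mu t_N}$ and $\|v_N\|_{H^1}\lesssim e^{-\mu t_N}$. The given pieces form a solution on $[t_{n+1},t_N]$.

Suppose it has been extended back to some $t^*\in(t_n,t_{n+1}]$ with $\|v\|_{H^1}\le1$. By Lemma 3(b) it extends further by a fixed length, stopping at $t_n$, with a fixed $H^1$ bound.

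Let $t\le t_{n+1}$ lie in the enlarged interval. Apply (5) from $t_{n+2}$, or from $t_N$ with the $H^1_a$ norm if $N=n+1$. This gives $\|v(t)\|_a\lesssim e^{-2\mu t}$. Since $\mathcal H(u(t))\le\mathcal H(u(t_N))$, (15) yields
$$\|v(t)\|_{H^1}^2\lesssim e^{-\mu t}+\|v(t)\|_{L^{p+1}}^{p+1}.$$
The norm $\|v\|_{L^{p+1}}$ is continuous and is small at $t_{n+1}$. So $\|v(t)\|_{H^1}\le Ce^{-\mu t/2}\le e^{-\mu t/4}$. Finitely many such extensions reach $t_n$, which proves the claim.

In particular $0\in D_n$ for large $n$, and $\|\Phi_n(0)\|_a\lesssim e^{-\theta t_n}$ by (5).

**Step 2: a fixed point.** Put $\Theta_n=\Phi_n-\iota_nM^{-1}\pi_{n+1}$, and let $\eta>0$ be small. By (12) and the choice of $\theta$, we can fix $\tau$ so that, for large $n$,
$$\|M\|\le\tfrac12e^{-\theta\tau},\qquad\operatorname{Lip}\Theta_n\le\eta e^{2\mu\tau}.$$
By Kirszbraun's theorem, $\Theta_n$ extends to the Hilbert space $L^2_a$ with the same Lipschitz constant. This also extends $\Phi_n$.

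Write $v_n=\iota_n\xi_n+w_n$ with $\pi_nw_n=0$. The recursion $v_n=\Phi_n(v_{n+1})$ is equivalent to
$$\xi_{n+1}=M\big(\xi_n-\pi_n\Theta_n(v_{n+1})\big),\qquad w_n=(1-\iota_n\pi_n)\Theta_n(v_{n+1}).\tag{16}$$
Impose (16) for $n_0\le n<N\le\infty$, with $\xi_{n_0}=\xi$, and with $w_N=0$ if $N<\infty$.

Let $\mu'\in\{2\mu,\theta\}$. In the norm $\sup_ne^{\mu't_n}\max(|\xi_n|,\|w_n\|_a)$, the right side of (16) has Lipschitz constant at most $\frac12+C\eta$. Here $C$ depends only on the bounds for $\iota$ and $\pi$, and we choose $\eta$ with $C\eta\le\frac14$.

Thus there is a unique fixed point, the same for both values of $\mu'$. It satisfies
$$\sup_ne^{\mu't_n}\|v_n\|_a\lesssim e^{\mu't_{n_0}}|\xi|+\sup_{n\ge n_0}e^{\mu't_n}\|\Phi_n(0)\|_a,\tag{17}$$
and for two data $\xi,\tilde\xi$,
$$\sup_n\|v_n-\tilde v_n\|_a\lesssim|\xi-\tilde\xi|.\tag{18}$$
The constants are independent of $n_0$ and $N$.

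**Step 3: existence.** Let $\mathbb B_n=\{\xi\in E:|\xi|\le e^{-2\mu t_n}\}$, and take $\xi\in\mathbb B_{n_0}$ with $n_0$ large. By (17), $\|v_n\|_a\le Be^{-2\mu t_n}$ with $B$ independent of $n_0$ and $N$.

For finite $N$, Step 1 and downward induction give $v_{n+1}\in D_n$ for all $n_0\le n<N$. So the fixed point comes from a true solution $u^N$ on $[t_{n_0},t_N]$.

As $N\to\infty$, a subsequence converges in $C_tL^2_{loc}$, and weakly in $H^1$ at each time, to a solution $u^{n_0,\xi}$ on $[t_{n_0},\infty)$. The bounds and the condition $\pi_{n_0}v(t_{n_0})=\xi$ pass to the weak limit. Hence $u^{n_0,\xi}\in\mathcal M$, and its values $v(t_n)$ form the fixed point for $N=\infty$.

**Step 4: every element of $\mathcal M$ arises this way.** Let $\|v\|_{H^1}\lesssim e^{-\epsilon t}$, and suppose first that $4\mu\le\epsilon$. By Lemma 4,
$$\|v\|_a\le\|v\|_{L^2}^{1/2}\|v\|_{2a}^{1/2}\lesssim e^{-2\mu t}.$$
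Also $v(t_{n+1})\in D_n$ for large $n$, so $(v(t_n))$ is a fixed point with $N=\infty$. By (17) with $\mu'=\theta$, and by (5), $\|v(t)\|_a\lesssim e^{-\theta t}$.

For large $n$ we therefore have $\xi_n:=\pi_nv(t_n)\in\mathbb B_n$. By uniqueness of the fixed point and Lemma 3(a), $u=u^{n,\xi_n}$ on $[t_n,\infty)$.

Moreover $\mathcal H(u(t))\le\mathcal H_\infty$ by Lemma 3(c). So (15) gives $\|v\|_{H^1}\lesssim e^{-\theta t/4}$.

For an arbitrary $u\in\mathcal M$, run this argument first with $a$ so small that $4\mu\le\epsilon$. It shows that $\epsilon=\theta/4$ is always admissible. Since $4a_0c_K\le\theta/4$, the conclusion holds for every $a\le a_0$.

**Step 5: labelling.** For $\xi\in\mathbb B_n$ define
$$g_n(\xi)=\pi_{n+1}(u^{n,\xi}-R)(t_{n+1})-M\xi .$$
By (13) and (18), $\operatorname{Lip}g_n\lesssim e^{-\gamma t_n}$. By (17), $|g_n(0)|\lesssim e^{-\theta t_n}$. Extend $g_n$ to $E$ by composing with the radial retraction onto $\mathbb B_n$.

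By Step 4, the map $u\mapsto(\pi_nv(t_n))_n$ sends $\mathcal M$ injectively to the solutions of (14).

Conversely, every solution of (14) is $O(e^{-\theta t_n})$, because $\|M\|\le\frac12e^{-\theta\tau}$. So $\xi_n\in\mathbb B_n$ for large $n$. By uniqueness of the fixed point, $u^{n,\xi_n}$ and $u^{n+1,\xi_{n+1}}$ agree after $t_{n+1}$. Hence the map is onto, and Lemma 7 gives the bijection $Y\mapsto U_Y$.

It remains to prove (2). Put $z=U_Y-U_{Y'}$ and $\delta(t)=e^{t\mathbf A}(Y-Y')$. Lemma 7 and (18) give
$$\pi_nz(t_n)=\delta(t_n)+o(|\delta(t_n)|),\qquad\|z(t_n)\|_a\lesssim|\delta(t_n)|.$$
Fix $\ell\ge1$. Given $t$, choose $n$ with $s=t_n-t\in[\ell,\ell+\tau]$. Since $|\delta(t_n)|\lesssim e^{-\theta s}|\delta(t)|$, estimate (12) gives
$$\|z(t)-\iota(t)\delta(t)\|_a\le\big(Ce^{(3\mu/2-\theta)\ell}+o(1)\big)|\delta(t)|.$$
Here $\iota(t)\delta(t)=Z_{Y-Y'}(t)$ has norm comparable to $|\delta(t)|$, and $\ell$ is arbitrary. This proves (2). ∎

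## 6. Ground states

Let $V=pQ^{p-1}$, $L=-\Delta+1-V$, $A=\partial_1L$ and $\Lambda Q=\partial_cQ_c|_{c=1}$. We use these classical facts [GNN, Kw, W]:

- $Q\sim\kappa_0|x|^{-(d-1)/2}e^{-|x|}$ at infinity with $\kappa_0>0$, and every derivative of $Q$ is $O(Q)$.
- $L$ has exactly one negative eigenvalue, which is simple, and $\ker L=\operatorname{span}\nabla Q$.
- $L\ge0$ on $Q^\perp$ if $p\le1+4/d$.

By scaling, $L\Lambda Q=-Q$ and $\langle\Lambda Q,Q\rangle=(\frac1{p-1}-\frac d4)\|Q\|_{L^2}^2$. Let $E_Q\subset H^\infty$ be the space $E_k$ for $q_k=Q$.

**Lemma 8.** *If $p\le1+4/d$, then $E_Q=\{0\}$. If $p>1+4/d$, then $E_Q=\mathbb RY^-$, where $Y^-\neq0$ and $AY^-=-\lambda Y^-$ with $\lambda>0$. In that case $Y^+(x)=Y^-(-x_1,x')$ satisfies $AY^+=\lambda Y^+$.*

*Moreover, $\langle Lg,g\rangle\gtrsim\|g\|_{H^1}^2$ whenever $g$ is orthogonal to $\nabla Q$ and to:*

- *$Q$, if $p<1+4/d$;*
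- *$Q$ and $\Lambda Q$, if $p=1+4/d$;*
- *$LY^+$ and $LY^-$, if $p>1+4/d$.*

*Proof. Upper bound on the dimension.* On $E_Q$, the quantities $\langle Lg,g\rangle$ and $\langle g,Q\rangle$ are conserved by $e^{tA}$ and tend to zero. So they vanish on $E_Q$. Also $E_Q\cap\ker L=\{0\}$.

A subspace on which the form vanishes, and which meets $\ker L$ trivially, has dimension at most one. Indeed, a vector in it orthogonal to the negative eigenfunction must lie in $\ker L$. Hence $\dim E_Q\le1$.

Let $p\le1+4/d$. If $g\perp Q$ and $\langle Lg,g\rangle=0$, then $g$ minimizes the form on $Q^\perp$, so $Lg\in\mathbb RQ$. Thus $g\in\operatorname{span}(\nabla Q,\Lambda Q)$ and $A^2g=0$. This gives $E_Q=\{0\}$, and strict positivity of the form under the stated conditions.

*Existence of the eigenvalue.* Let $p>1+4/d$. Work in the space of real functions in $L^2_a$, with $a$ small, that are even in each of $x_2,\dots,x_d$. For $\lambda\ge0$ define
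$$B_\lambda=\int_0^\infty e^{-\lambda s}G^0(s)\partial_1V\,ds=\big(\lambda+\partial_1(1-\Delta)\big)^{-1}\partial_1V .$$
These operators are compact, depend continuously on $\lambda$ in norm, and tend to $0$ as $\lambda\to\infty$.

The operator $B_0=(1-\Delta)^{-1}V$ maps $L^2+L^2_a$ into $H^2\cap L^2_a$. So its nonzero eigenvalues and their algebraic multiplicities are the same as on $H^1$. There it is self-adjoint and nonnegative, with $\langle(1-B_0)g,g\rangle_{H^1}=\langle Lg,g\rangle$.

On our space, $B_0$ therefore has the simple eigenvalues $p$ and $1$, with eigenfunctions $Q$ and $\partial_1Q$. The rest of its spectrum lies in $[0,1)$.

For small $\lambda>0$, let $\kappa$ be the real eigenvalue of $B_\lambda$ near $1$, with eigenfunction $\phi\to\partial_1Q$ in $L^2_a$. Then
$$\kappa(\lambda\phi+\partial_1L\phi)=(1-\kappa)\partial_1(V\phi).$$
Test this against $Q$ and against $\Xi=-\int_{x_1}^\infty\Lambda Q$. The latter is allowed since $e^{ax_1}\Xi\in H^\infty$. We get
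$$\kappa\lambda\langle\phi,Q\rangle=-(1-\kappa)\langle V\phi,\partial_1Q\rangle,\qquad\kappa\lambda\langle\phi,\Xi\rangle+\kappa\langle\phi,Q\rangle=-(1-\kappa)\langle V\phi,\Lambda Q\rangle .$$
Eliminating $\langle\phi,Q\rangle$ gives
$$\kappa\lambda^2\langle\phi,\Xi\rangle=(1-\kappa)\langle V\phi,\partial_1Q-\lambda\Lambda Q\rangle .$$
As $\lambda\to0$, the two scalar products tend to $-\langle Q,\Lambda Q\rangle>0$ and $\int V(\partial_1Q)^2>0$. So $\kappa<1$.

The Leray–Schauder index of $I-B_\lambda$ is thus $-1$ for small $\lambda>0$, and it is $+1$ for large $\lambda$. Hence $B_\lambda Y^-=Y^-$ for some $\lambda>0$ and $Y^-\ne0$. This means $AY^-=-\lambda Y^-$, and (10) shows that $Y^-\in H^2$.

*Coercivity.* The form vanishes at $Y^+$ and at $Y^-$. By the dimension bound above, it does not vanish identically on their span. So it is nondegenerate and indefinite on that plane. On the $L$-orthogonal complement it is therefore nonnegative, and vanishes only on $\ker L$.

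In all three cases, strict positivity implies coercivity, because $g\mapsto\int Vg^2$ is weakly sequentially continuous on $H^1$. ∎

**Proof of Theorem B.** Parts 2 and 3 follow from Part 1, Theorem A, Lemma 8 and scaling. We prove Part 1.

*Step 1: modulation.* Since $u\in C^1_tH^{-3}$, the implicit function theorem gives, for large $t$, a decomposition with $C^1$ parameters,
$$u=\tilde R+\varepsilon,\qquad\tilde R=\sum_k\tilde R_k,\qquad\tilde R_k=s_kQ_{\tilde c_k(t)}(\cdot-z_k(t)),\qquad\varepsilon\perp\nabla\tilde R_k .$$
If $p\ne1+4/d$ we keep $\tilde c_k=c_k$. If $p=1+4/d$ we also impose $\varepsilon\perp\partial_c\tilde R_k$.

The relevant Gram matrix is asymptotically diagonal and invertible, and $\|\varepsilon\|_{H^1}+|z_k-\zeta_k|+|\tilde c_k-c_k|\to0$. The equation for $\varepsilon$ is
$$\partial_t\varepsilon+\partial_1\Big(\Delta\varepsilon+f(u)-\sum_kf(\tilde R_k)\Big)=\sum_k\Big((\dot z_k-\tilde c_k\mathbf e)\cdot\nabla\tilde R_k-\dot{\tilde c}_k\,\partial_c\tilde R_k\Big).\tag{19}$$
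Differentiating the orthogonality conditions gives
$$|\dot z_k-\tilde c_k\mathbf e|+|\dot{\tilde c}_k|\lesssim\|\varepsilon\|_{H^1}+\Big\|f(\tilde R)-\sum_jf(\tilde R_j)\Big\|_{L^2}.\tag{20}$$
The right side tends to zero, so $z_k=c_kt\mathbf e+o(t)$. The last term of (20) is then $O(e^{-\gamma t})$, and Lemma 4 applies.

It suffices to prove that $\|\varepsilon\|_{H^1}\lesssim e^{-\gamma t}$. Indeed, (20) then shows that $\tilde c_k$ and $z_k-c_kt\mathbf e$ converge exponentially.

*Step 2: local masses and energies.* Put $\psi_0=0$, $\psi_K=1$, and $\psi_k=\Psi(x_1-\frac{c_k+c_{k+1}}2t)$ for $0<k<K$. Put $\phi_k=\psi_k-\psi_{k-1}\ge0$. Define $m_k=\langle\varepsilon,\tilde R_k\rangle$ and
$$\mathsf M_k=\tfrac12\int u^2\phi_k-\tfrac12\int Q_{c_k}^2,\qquad\mathsf E_k=\int e(u)\phi_k-\int e(Q_{c_k}).$$
In the critical case, the mass and energy of $Q_c$ do not depend on $c$. So in all cases Taylor expansion gives, up to errors $o(\|\varepsilon\|_{H^1}^2)+O(e^{-\gamma t})$,
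$$\mathsf M_k=m_k+\tfrac12\int\varepsilon^2\phi_k,\qquad\mathsf E_k=-\tilde c_km_k+\tfrac12\int\big(|\nabla\varepsilon|^2\phi_k-f'(\tilde R_k)\varepsilon^2\big).$$

Let $t'\to\infty$ in Lemma 4. For $j=K$, use instead mass conservation and Lemma 3(c). We obtain
$$\sum_{k\le j}\mathsf M_k\le Ce^{-\gamma t},\qquad\sum_{k\le j}\Big(\mathsf E_k+\frac{c_1}2\mathsf M_k\Big)\le Ce^{-\gamma t}\qquad(1\le j\le K).\tag{21}$$
The coefficients of $m_j$ in these two sums have opposite signs. By induction on $j$, $|m_j|\lesssim\|\varepsilon\|_{H^1}^2+e^{-\gamma t}$.

With the convention $c_{K+1}^{-1}=0$, summation by parts gives
$$\sum_kc_k^{-2}(\mathsf E_k+c_k\mathsf M_k)=\sum_j(c_j^{-2}-c_{j+1}^{-2})\sum_{k\le j}\Big(\mathsf E_k+\frac{\mathsf M_k}{c_j^{-1}+c_{j+1}^{-1}}\Big).$$
Since $(c_j^{-1}+c_{j+1}^{-1})^{-1}\ge c_1/2$, this is at most $Ce^{-\gamma t}$ by (21). Hence
$$\mathcal Q(\varepsilon):=\sum_kc_k^{-2}\int\Big((|\nabla\varepsilon|^2+c_k\varepsilon^2)\phi_k-f'(\tilde R_k)\varepsilon^2\Big)\le o(\|\varepsilon\|_{H^1}^2)+Ce^{-\gamma t}.$$

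*Step 3: coercivity.* If $p>1+4/d$, let $h=(h_k^\pm)$ with
$$h_k^\pm=\big\langle\varepsilon,(LY^\mp)(\sqrt{c_k}(\cdot-z_k))\big\rangle .$$
Otherwise let $h=0$. We claim that, for some $C$ and all large $t$,
$$\mathcal Q(\varepsilon)+C\Big(\sum_km_k^2+|h|^2\Big)\ge C^{-1}\|\varepsilon\|_{H^1}^2 .$$

If not, there are times tending to infinity along which $g=\varepsilon/\|\varepsilon\|_{H^1}$ satisfies $\limsup\mathcal Q(g)\le0$, while the corresponding scalar products of $g$ tend to zero. Pass to weak $H^1$ limits $g(\cdot+z_k)\rightharpoonup g_k$. Each $g_k$ satisfies the rescaled orthogonality conditions of Lemma 8.

Put $\varrho=g-\sum_kg_k(\cdot-z_k)$. Since $\phi_j(\cdot+z_k)\to\delta_{jk}$ pointwise, all cross terms tend to zero, as does the potential term of $\varrho$. By Lemma 8 and $\sum_k\phi_k=1$,
$$\mathcal Q(g)\ge\gamma\Big(\sum_k\|g_k\|_{H^1}^2+\|\varrho\|_{H^1}^2\Big)+o(1)=\gamma+o(1).$$
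This is a contradiction.

Together with Step 2, the claim gives $\|\varepsilon\|_{H^1}\lesssim|h|+e^{-\gamma t}$. This finishes the proof when $p\le1+4/d$.

*Step 4: the hyperbolic directions.* Let $\lambda_k=\lambda c_k^{3/2}$. Use (19), (20) and $\langle\nabla Q,LY^\pm\rangle=0$ to obtain
$$\dot h_k^\pm=\pm\lambda_kh_k^\pm+o(|h|)+O(e^{-\gamma t}).$$
Hence
$$\frac d{dt}\sum_k\big((h_k^+)^2-(h_k^-)^2\big)\ge\lambda_1|h|^2-Ce^{-\gamma t}.$$
Since $h\to0$, the integral $I(t)=\int_t^\infty|h|^2$ is finite and satisfies $\lambda_1I\le-I'+Ce^{-\gamma t}$. So $I$ decays exponentially. Finally,
$$|h(t)|^2\le2\int_t^\infty|h||\dot h|\lesssim I(t)+e^{-\gamma t}.\qquad∎$$

## 7. Proof of Theorem C

**Part 1.** By Steps 3 and 4 of Section 5, $u$ is a limit of solutions $u^N=R+v$ with $\|v\|_{H^1}\le e^{-\mu t/4}$. By Lemma 5, $\|v(t_N)\|_{H^s}\lesssim_se^{-\mu t_N}$ for all $s$.

Fix an integer $s_0>d/2+1$. The classical energy method gives an $H^\infty$ solution with the same final value, which continues as long as its $H^{s_0}$ norm stays bounded. By Lemma 3(a) it equals $u^N$.

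Following the idea of Valet's threshold weight, put $\chi=1+\sum_k\Psi(x_1-c_kt)$ and $w=-\chi'$. All spatial derivatives of $R$ and $w$ are $O(w)$, and so is $\partial_t\chi$. For multi-indices $\mathbf i$ define
$$J_s=\sum_{|\mathbf i|\le s}\int(\partial^{\mathbf i}v)^2\chi,\qquad N_s=\sum_{|\mathbf i|\le s}\int(\partial^{\mathbf i}v)^2w\simeq\|w^{1/2}v\|_{H^s}^2 .$$

Suppose $J_{s_0}\le1$ and let $s\ge s_0$. The contributions to $J_s'$ are as follows.

- The linear terms give at least $N_{s+1}-CN_s$, as in (6).
- The term $\partial_1(v^p)$ gives $O(\|v\|_{W^{1,\infty}}J_s)$, by integration by parts and the usual commutator estimate.
- The terms $\partial_1(R^{p-j}v^j)$ with $0<j<p$ give $O\big((N_s^{1/2}+\|v\|_{L^\infty}J_s^{1/2})N_{s+1}^{1/2}\big)$, after moving $\partial_1$ onto $\chi\,\partial^{\mathbf i}v$.
- The source $\mathcal E$ gives $O(e^{-\gamma t}J_s^{1/2})$.

By interpolation, $N_s\le\eta N_{s+1}+C_\eta\|v\|_{L^2}^2$ and $\|v\|_{W^{1,\infty}}\lesssim e^{-\gamma t}$. Therefore
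$$-J_s'\le C_se^{-\gamma t}(1+J_s).$$

For $s=s_0$ this improves the bound to $J_{s_0}\le\frac12$ on $[T,t_N]$, with $T$ independent of $N$. It then bounds every $J_s$ on that interval, uniformly in $N$.

Hence $u-R$ is bounded in every $H^s$ on $[T,\infty)$, and $u$ is smooth by (1). By interpolation, any exponent smaller than an $L^2$ decay exponent of $u-R$ is valid in every $H^s$.

**Part 2.** Fix $\delta<\theta_*$. Choose $a\le a_0$ so small that $2\mu<\theta_*-\delta$ and $2a<\min_k(\sqrt{c_{k+1}}-\sqrt{c_k})$. Choose $\theta'\in(\delta+2\mu,\theta_*)$ such that $e^{-\theta'\tau}$ is not the modulus of an eigenvalue of $M$.

Every term of $\mathcal E$ contains a product $R_jR_k$ with $j<k$, and
$$\sqrt{c_j}\,|x-c_jt\mathbf e|+\sqrt{c_k}\,|x-c_kt\mathbf e|\ge\theta_*t+(\sqrt{c_k}-\sqrt{c_j})\,|x-c_kt\mathbf e|.$$
Hence $\|\mathcal E\|_a+\|\mathcal E\|_{H^1}\lesssim e^{-\theta't}$.

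By (5), $\|\Phi_n(0)\|_a\lesssim e^{-\theta't_n}$. By (17) with $\mu'=2\mu$, $|g_n(0)|\lesssim e^{-\theta't_n}$. Lemma 7 gives a solution of (14) with $|\xi_n|\lesssim e^{-\theta't_n}$. By (17) and (5), the corresponding $u\in\mathcal M$ satisfies $\|v(t)\|_a\lesssim e^{-\theta't}$.

Integration by parts gives
$$\frac12\frac d{dt}\|v\|_{L^2}^2=-\int\partial_1R\,\big(f(R+v)-f(R)-f'(R)v\big)-\int v\,\partial_1\mathcal E .$$
Since $v$ is bounded, the right side is $O(e^{2\mu t}\|v\|_a^2+e^{-\theta't}\|v\|_{L^2})$. Integrating from $+\infty$ yields $\|v\|_{L^2}\lesssim e^{-(\theta'-\mu)t}$. As $\theta'-\mu>\delta$, the last sentence of Part 1 concludes.

**Part 3.** Let $k$ attain the minimum defining $\theta_*$, and put $\omega(t)=t^{-(d-1)/2}e^{-\theta_*t}$. Work on compact sets in the frame moving at speed $c_{k+1}$.

The asymptotics of $Q$ give $R_k=(\kappa_1+o(1))\,\omega(t)e^{-\sqrt{c_k}x_1}$ with $\kappa_1\ne0$. For $j\ne k,k+1$ we have $R_j=o(\omega)$, because $\sqrt{c_j}\,|c_{k+1}-c_j|>\theta_*$. Hence
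$$\mathcal E=\omega(t)\Big(\kappa_1f'(q_{k+1})e^{-\sqrt{c_k}x_1}+o(1)\Big).$$

The profile in parentheses is not constant in $x_1$. So there is $\varphi\in C_c^\infty$ such that $\varphi_t=\varphi(\cdot-c_{k+1}t\mathbf e)$ satisfies $\langle\mathcal E,\partial_1\varphi_t\rangle=(1+o(1))\omega(t)$. The equation for $v$ gives
$$\frac d{dt}\langle v,\varphi_t\rangle=(1+o(1))\,\omega(t)+O(\|v\|_{L^2}).$$
If $\|v\|_{L^2}=o(\omega)$, integration over $[t,\infty)$ gives $o(\omega)=(1+o(1))\,\omega/\theta_*$. This is a contradiction. ∎
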